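\documentclass{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem{prop}{Proposition}[subsection]

\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\P{\mathbb P}
\def\W{\mathbb W}
\def\A{\mathcal A}
\def\CC{\mathcal C}
\def\E{\mathcal E}
\def\F{\mathcal F}
\def\O{\mathcal O}
\def\ZZ{\mathcal Z}
\def\End{\mathcal End}
\def\fb{\mathfrak b}
\def\fg{\mathfrak g}
\def\fn{\mathfrak n}
\def\fp{\mathfrak p}
\def\H{\operatorname{H}}
\def\M{\operatorname{M}_{\P^2}}
\def\Pic{\operatorname{Pic}}
\def\Res{\operatorname{Res}}
\def\adj{\operatorname{adj}}
\def\diag{\operatorname{diag}}
\def\rank{\operatorname{rank}}
\def\tr{\operatorname{tr}}
\def\lra{\longrightarrow}

\begin{document}

\title[strata of plane sheaves over a fixed curve]
{On the strata of the moduli spaces of one-dimensional plane sheaves over a fixed curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

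\begin{abstract}
We decompose the moduli spaces of stable one-dimensional sheaves on the complex projective plane, in arbitrary multiplicity, according to the minimal resolution, and we intersect the strata with the fibres of the support map. Over every smooth curve the intersection is a normal local complete intersection of the expected dimension. Over a general curve it is smooth and irreducible. Over any curve of degree at least three, possibly reducible or non-reduced, it has a component of the expected dimension. Thus the list of resolutions of stable sheaves on such a curve depends only on the degree.
\end{abstract}

\maketitle

\section{Introduction}

We write $\M(r,\chi)$ for the moduli space of semi-stable sheaves on $\P^2$ with Hilbert polynomial $rt+\chi$. Its stable locus is smooth of dimension $r^2+1$, see \cite{lepotier}. A pure sheaf $\F$ of dimension one has a minimal resolution
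\[
0 \lra \bigoplus_{i=1}^n \O(-b_i) \stackrel{\varphi}{\lra} \bigoplus_{i=1}^n \O(-a_i) \lra \F \lra 0,
\]
with $a_1 \le \dots \le a_n$ and $b_1 \le \dots \le b_n$. We call $\tau=(a;b)$ the \emph{type} of $\F$, and we call the curve $\det(\varphi)=0$ its \emph{support}. A curve is any effective divisor in $\P^2$. Taking supports defines a morphism $\sigma \colon \M(r,\chi) \to |\O(r)|$.

Maican \cite{quintics} found the resolutions of all semi-stable sheaves of multiplicity $5$. He computed the codimensions of the corresponding strata, presented them as quotients, and described the generic points of most of them by divisors on smooth quintics. Multiplicities $4$ and $6$ are treated in \cite{quartics} and \cite{sextics}. For arbitrary $r$, the coarser decomposition by the Hilbert function $k \mapsto h^0(\F(k))$ was studied by Le Potier \cite{lepotier} and by Choi and Chung \cite{choi-chung}. Its pieces are irreducible of known codimension.

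The closest results about the fibres of $\sigma$ concern general curves. Chiantini and Migliore \cite{chiantini-migliore} classified the degree matrices of the determinantal representations of a general curve. Larson and Vemulapalli \cite[theorem 1.1]{larson-vemulapalli} proved that, on a general curve, the line bundles with a given Hilbert function form a smooth variety of the expected dimension. They did not decide whether it is irreducible.

In this paper we carry out the classification of \cite{quintics} for every multiplicity and for each curve separately, and we determine the dimension and bound the singularities of the strata over every smooth curve. Section 2 introduces the strata, section 3 deals with arbitrary curves and section 4 with smooth curves. The ground field is $\C$. We put $S=\C[x,y,z]$, $T=\C[x,y]$ and $g=(r-1)(r-2)/2$. The rest of the introduction summarises the results.

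\subsection{The strata}

We call $\tau$ \emph{admissible} if $a_1<b_1$ and $a_{i+1}<b_i$ for $1 \le i<n$. Inequalities of this kind occur in \cite{chiantini-migliore}; see also \cite{denaeghel} for a non-commutative setting. Put
\[
m_k=\#\{i \mid a_i \le k\}-\#\{i \mid b_i \le k\}, \qquad r=\sum_k m_k, \qquad \chi=\sum_k (1-k)m_k,
\]
\[
\kappa=\sum_{l \ge k+2} m_k m_l+\#\{(i,j) \mid a_i=b_j\}.
\]
The \emph{stratum} $X(\tau) \subset \M(r,\chi)$ is the set of stable sheaves of type $\tau$, with its reduced structure. The type of a semi-stable sheaf is admissible, and for admissible $\tau$ the stratum is smooth and irreducible of codimension $\kappa$. For $r=5$ one recovers the resolutions and codimensions in the three tables of \cite{quintics}. Table 1 shows the outcome for $\M(7,1)$.

\subsection{The fibres of the support map}

Let $X_C(\tau)$ be the scheme-theoretic fibre of $\sigma \colon X(\tau) \to |\O(r)|$ over a curve $C$.

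\begin{thm}
Let $\tau$ be an admissible type and let $C$ be a curve of degree $r$.
\begin{enumerate}
\item[(i)] If $C$ is smooth, then $X_C(\tau)$ is a non-empty normal local complete intersection of pure dimension $g-\kappa$. The map $X(\tau) \to |\O(r)|$ is flat over the smooth curves.
\item[(ii)] If $C$ is smooth, and $\tau'$ is an admissible type obtained by inserting the same integers into both sequences $a$ and $b$, then $X_C(\tau')$ lies in the closure of $X_C(\tau)$.
\item[(iii)] If $C$ is general, then $X_C(\tau)$ is smooth and irreducible.
\item[(iv)] Let $C$ be arbitrary, excluding singular conics when $\chi$ is even. Then $X_C(\tau)$ has an irreducible component of dimension $g-\kappa$. If $C$ is reduced, there is such a component containing line bundles on $C$.
\end{enumerate}
\end{thm}

By (ii), on every smooth plane curve the general member of each component of a locus of constant Hilbert function has the smallest Betti numbers that this function allows.

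Part (i) is sharp in two respects. There are smooth sextics for which a fibre is singular in codimension exactly $2$. In each degree $r \ge 12$ there are irreducible nodal curves for which a fibre of expected dimension $5$ has dimension at least $\lfloor r/2 \rfloor$. We have not been able to decide whether $X_C(\tau)$ is irreducible for every smooth $C$. By (i), its irreducible components are pairwise disjoint.

The proof of (i) rests on a rigidity statement, \ref{4.1.2}. For certain families of line bundles on $C$, a residue computation gives a linear relation in the Jacobian between the points of a line section of $C$. For a very general line, such a relation forces the family to be constant.

\begin{table}[ht]
\centering
Table 1. Summary for $\M(7,1)$, with $C$ any smooth septic.

\medskip
\small
\begin{tabular}{|c|c|c|}
\hline
minimal resolution & $\kappa$ & $\dim X_C$ \\
\hline
$6\O(-2) \to 5\O(-1) \oplus \O$ & 0 & 15 \\
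$\O(-3) \oplus 3\O(-2) \to 2\O(-1) \oplus 2\O$ & 2 & 13 \\
$\O(-3) \oplus 3\O(-2) \oplus \O(-1) \to 3\O(-1) \oplus 2\O$ & 5 & 10 \\
$2\O(-3) \oplus \O(-1) \to 3\O$ & 6 & 9 \\
$2\O(-3) \oplus \O(-2) \oplus \O(-1) \to \O(-2) \oplus 3\O$ & 7 & 8 \\
$2\O(-3) \oplus \O(-2) \to 2\O(-1) \oplus \O(1)$ & 7 & 8 \\
$2\O(-3) \oplus 2\O(-1) \to \O(-1) \oplus 3\O$ & 8 & 7 \\
$2\O(-3) \oplus \O(-2) \oplus 2\O(-1) \to \O(-2) \oplus \O(-1) \oplus 3\O$ & 9 & 6 \\
$2\O(-3) \oplus 2\O(-2) \to \O(-2) \oplus 2\O(-1) \oplus \O(1)$ & 9 & 6 \\
$\O(-4) \oplus 3\O(-1) \to 4\O$ & 9 & 6 \\
$3\O(-3) \oplus \O(-1) \to 2\O(-2) \oplus \O \oplus \O(1)$ & 10 & 5 \\
$\O(-4) \oplus \O(-2) \to \O \oplus \O(1)$ & 10 & 5 \\
$\O(-4) \oplus \O(-2) \oplus \O(-1) \to \O(-1) \oplus \O \oplus \O(1)$ & 11 & 4 \\
$\O(-4) \oplus \O(-3) \oplus \O \to \O(-2) \oplus 2\O(1)$ & 12 & 3 \\
$2\O(-4) \to \O(-3) \oplus \O(2)$ & 14 & 1 \\
\hline
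\end{tabular}
\end{table}

\section{The strata in arbitrary multiplicity}

This section is preparatory. As in \cite{lepotier} and \cite{choi-chung}, we project from a point. In addition, we keep track of the constant entries of the resulting matrix.

\subsection{Resolutions of semi-stable sheaves}

Let $\F$ be a pure sheaf whose support misses $o=(0:0:1)$. The graded module $M=\bigoplus_k \H^0(\F(k))$ is Cohen--Macaulay of dimension $2$ and finite over $T$, hence free over $T$. Choose a basis $v_1,\dots,v_r$ of degrees $e_1 \le \dots \le e_r$. We call $e_i$ the \emph{level} of the index $i$. Write $zv_j=\sum_i \theta_{ij}v_i$. The matrix $\theta$ lies in the vector space
\[
\W=\{\theta \mid \theta_{ij} \in T_{e_j-e_i+1}\},
\]
and we have a resolution
\[
0 \lra \bigoplus_j \O(-e_j-1) \stackrel{z-\theta}{\lra} \bigoplus_i \O(-e_i) \lra \F \lra 0.
\]
Conversely, each $\theta \in \W$ defines a pure sheaf $\F_\theta$ with Hilbert polynomial $\sum_i(t+1-e_i)$. Its support has equation $D(\theta)=\det(z-\theta)$. Thus $D$ maps $\W$ to the affine space $B$ of forms of degree $r$ that are monic in $z$. Put $N=\dim B=r(r+3)/2$.

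Let $\fg$ be the algebra of matrices with $(i,j)$-entry in $T_{e_j-e_i}$, and let $G$ be its group of units. Two sheaves $\F_\theta$ are isomorphic precisely if their matrices are conjugate under $G$.

The rows of level $k+1$ and the columns of level $k$ determine a block $c_k$ of $\theta$ with constant entries. Put $\rho_k=\rank(c_k)$, and let $m_k$ be the number of indices of level $k$. Cancelling the constant blocks in the above resolution gives
\begin{equation}
\label{betti}
\#\{i \mid a_i=k\}=m_k-\rho_{k-1}, \qquad \#\{i \mid b_i=k+1\}=m_k-\rho_k.
\end{equation}
Hence $m_k$ agrees with the number defined in the introduction, and
\begin{equation}
\label{rho}
\rho_k=\#\{i \mid a_i \le k\}-\#\{i \mid b_i \le k+1\}.
\end{equation}

\begin{prop}
\label{2.1.1}
The admissible types correspond bijectively, through \textup{(\ref{betti})}, to the data consisting of positive integers $m_k$, $e_1 \le k \le e_r$, and of integers $\rho_k$, $e_1 \le k<e_r$, with $1 \le \rho_k \le \min(m_k,m_{k+1})$. The type of a semi-stable sheaf is admissible.
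\end{prop}

\begin{proof}
Let $\tau$ be admissible and let $a_1 \le k \le b_n-2$. Then $p=\#\{i \mid b_i \le k+1\}$ is less than $n$. Moreover $a_{p+1} \le k$, because either $p=0$ or $a_{p+1}<b_p$. So (\ref{rho}) gives $\rho_k \ge 1$. The bounds $\rho_k \le m_k,m_{k+1}$ are immediate, and $m_k=0$ outside $[a_1,b_n-1]$.

Conversely, data as in the proposition give $a_1=e_1<b_1$ and $a_n \le e_r$. If $b_i \le a_{i+1}$, then $k=b_i-1$ satisfies $e_1 \le k<e_r$ and, by (\ref{rho}), $\rho_k \le 0$. This is a contradiction.

Finally, suppose that $\rho_k=0$ for some $e_1 \le k<e_r$. The $v_i$ of level at most $k$ then span an $S$-submodule of $M$. The slope of the associated subsheaf is the average of $1-e_i$ over these indices, which exceeds the slope of $\F$.
\end{proof}

\subsection{The strata as quotients}

From now on $\tau$ is admissible. Let $\CC$ be the vector space of all tuples $c=(c_k)$, and let $\CC_\tau \subset \CC$ be given by $\rank(c_k)=\rho_k$. Let $W \subset \W$ be the preimage of $\CC_\tau$. It is smooth and irreducible, of codimension
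\[
\sum_k (m_k-\rho_k)(m_{k+1}-\rho_k)=\#\{(i,j) \mid a_i=b_j\}.
\]
Put $\delta=g-\kappa$. Since $g=\binom{r}{2}-r+1$, we have
\begin{equation}
\label{delta}
\delta=\sum_k \binom{m_k}{2}+\dim \CC_\tau-r+1.
\end{equation}
Let $W^s \subset W$ be the open set on which $\F_\theta$ is stable. It is non-empty, as the first part of the proof of \ref{3.2.1} will show. Let $X^\circ \subset X(\tau)$ be the open set of sheaves whose support misses $o$.

\begin{prop}
\label{2.2.1}
The stratum $X(\tau)$ is locally closed, smooth and irreducible, of dimension $r^2+1-\kappa=N+\delta$. The map $W^s \to X^\circ$ is smooth and surjective. Its fibres are the $G$-orbits, and they have dimension $\dim G-1$.
\end{prop}

\begin{proof}
By \ref{2.1.1}, only finitely many Hilbert functions occur in $\M(r,\chi)$. The type is determined by the Hilbert function and the ranks of the maps $S_1 \otimes M_{k-1} \to M_k$. So $X(\tau)$ is locally closed, by semicontinuity. The orbits have the stated dimension because stable sheaves are simple.

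A universal sheaf exists \'etale locally on the stable locus \cite[section 4.3]{huybrechts-lehn}. Over the reduced base $X^\circ$ the spaces $\H^0(\F(k))$ have constant dimension, so they form vector bundles. Any homogeneous $T$-basis at one point therefore extends to a basis at the nearby points. Thus $W^s \to X^\circ$ has an \'etale local section through each point of $W^s$. A retract of a smooth variety is smooth, so $X^\circ$ is smooth. The sections also show that the map is a submersion.

The map $\operatorname{PGL}_3 \times X^\circ \to X(\tau)$ is surjective, so $X(\tau)$ is smooth and irreducible. Its dimension follows from the identity
\[
\dim \W-\dim G=\#\{(i,j) \mid e_i \le e_j+1\}=r^2-\sum_{l \ge k+2} m_k m_l. \qedhere
\]
\end{proof}

For a curve $C$ with equation $f \in B$, let $W_f$ be the fibre of $D \colon W \to B$. If $C$ is integral, every pure sheaf with support $C$ is stable. In that case $W_f \to X_C(\tau)$ is smooth and surjective.

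\section{Sheaves on an arbitrary curve}

\subsection{A family that is finite over the space of curves}

Put $J=\{j \mid e_j=e_{j+1}\}$ and choose distinct numbers $\lambda_j$, $j \in J$. For $1 \le j<r$ put $\ell_j=x-\lambda_j y$ if $j \in J$, and $\ell_j=1$ otherwise. Let $\Sigma \subset \W$ be the affine subspace given by the following conditions:
\begin{enumerate}
\item[$-$] $\theta_{j+1,j}=\ell_j$, and $\theta_{ij}=0$ for $i>j+1$;
\item[$-$] for $i \le j<r$, the entry $\theta_{ij}$ is a scalar multiple of $y^{e_j-e_i+1}$ if $j \in J$, and it is zero if $j \notin J$.
\end{enumerate}
The last column is arbitrary. All matrices in $\Sigma$ have the same constant part $c^0$, whose blocks have rank $1$.

This family is the analogue of the upward flow from a very stable Higgs bundle of type $(1,\dots,1)$, studied by Hausel and Hitchin \cite{hausel-hitchin}. It is also modelled on the realisation of Hilbert functions by unions of collinear sets of points \cite{geramita}.

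\begin{prop}
\label{3.1.1}
The map $D \colon \Sigma \to B$ is finite and surjective. It is \'etale over the open set $B_\Sigma$ of forms $f$ for which all the polynomials $f(\lambda_j,1,z)$, $j \in J$, have simple roots.
\end{prop}

\begin{proof}
Let $P_j$ be the upper left $j \times j$ minor of $z-\theta$, with $P_0=1$. Expansion along the last column gives
\begin{equation}
\label{recursion}
P_j=zP_{j-1}-\sum_{i \le j} \theta_{ij}w_{ij}, \qquad \text{where} \quad w_{ij}=\ell_i \cdots \ell_{j-1}P_{i-1}.
\end{equation}
For $i \in J$ the matrix is block triangular modulo $\ell_i$. Hence $P_h \in (\ell_i,P_i)$ for all $h \ge i$.

We claim that $w_{1j},\dots,w_{jj}$ is a $T$-basis of the module of polynomials of $z$-degree less than $j$ lying in $\bigcap_{i<j}(\ell_i,P_i)$. These elements belong to the module and are independent. Let $Q$ be in the module. Subtracting a multiple of $P_{j-1}$, we may assume that $Q$ has $z$-degree less than $j-1$. As $Q \in (\ell_{j-1},P_{j-1})$, we get $Q=\ell_{j-1}Q'$. For $i<j-1$ the form $\ell_{j-1}$ is not a zero-divisor modulo $(\ell_i,P_i)$, so $Q'$ lies in these ideals. The claim follows by induction on $j$.

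Let $\Sigma'$ be the variety of tuples $(f,(p_j)_{j \in J})$, where $f \in B$ and $p_j$ is a monic factor of degree $j$ of $f(\lambda_j,1,z)$. It is finite and surjective over $B$, and \'etale over $B_\Sigma$. We show that the map $\Sigma \to \Sigma'$ given by $f=P_r$ and $p_j=P_j(\lambda_j,1,z)$ is an isomorphism.

For $j \in J$, the polynomial $w_{ij}(\lambda_j,1,z)$ has degree $i-1$, and its leading coefficient is a non-zero number independent of $\theta$. So (\ref{recursion}) expresses the first $r-1$ columns, one after the other, as polynomial functions of the $p_j$, which may be prescribed freely. The claim applies to $zP_{r-1}-f$ and determines a unique last column. This column also depends polynomially on the data: one expands in the monic polynomials $P_0,\dots,P_{r-1}$ and divides the coefficients by fixed forms.
\end{proof}

\begin{prop}
\label{3.1.2}
Let $\theta \in \Sigma$. If $e_1<e_r$, then $\F_\theta$ is stable. If $D(\theta) \in B_\Sigma$, then $\F_\theta$ is a line bundle on its support.
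\end{prop}

\begin{proof}
Let $M' \subset M$ be a graded $S$-submodule of rank $s$ over $T$, where $0<s<r$. Take a non-zero $v \in M'$, and let $v_h$ be the last basis vector occurring in $v$. The elements $v,zv,\dots,z^{r-h}v$ are independent over $T$, so $h>r-s$. Thus $M'$ injects into $\bigoplus_{i>r-s} Tv_i$. Its slope is therefore at most the average of $1-e_i$ over $i>r-s$. This is less than $\chi/r$ when $e_1<e_r$.

At a point where no $\ell_j$ vanishes, the subdiagonal shows that $z-\theta$ has corank at most $1$. At a point $(\lambda_j:1:z_0)$, the corank is at most the multiplicity of $z_0$ as a root of $D(\theta)(\lambda_j,1,z)$. This proves the second assertion.
\end{proof}

\subsection{Existence and irreducibility}

\begin{prop}
\label{3.2.1}
Let $C$ be a curve of degree $r$, assumed smooth if $r=2$ and $\chi$ is even. Then $X_C(\tau)$ has dimension $\delta$ at some point. If $C$ is reduced, this point can be taken to be a line bundle.
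\end{prop}

\begin{proof}
Choose coordinates in which $C$ has an equation $f \in B$. If $C$ is reduced, choose the $\lambda_j$ so that $f \in B_\Sigma$. By \ref{3.1.1} there is $\theta^0 \in \Sigma$ with $D(\theta^0)=f$.

Assume first that $e_1<e_r$ or that $C$ is integral, so that $\F_{\theta^0}$ is stable. Consider the map $\Phi=(D,c) \colon \W \to B \times \CC$. Its fibre through $\theta^0$ lies in the affine space $\{c=c^0\}$ and meets the $N$-dimensional subspace $\Sigma$ in a finite set. So this fibre has dimension at most $\dim \W-\dim \CC-N$ at $\theta^0$. Source and target being smooth, $\Phi$ is flat at $\theta^0$.

Let $\Omega$ be an open neighbourhood of $\theta^0$ on which $\Phi$ is flat and $\F_\theta$ is stable. If $C$ is reduced, we also require $\F_\theta$ to be a line bundle on its support. The set $\Phi(\Omega)$ is open and contains $(f,c^0)$. As all $\rho_k \ge 1$, the point $c^0$ lies in the closure of $\CC_\tau$. Hence $\Omega$ meets $W_f$. At a point of the intersection the map $W \to B$ is flat, being the composite of a base change of $\Phi$ and a projection. We conclude by \ref{2.2.1}.

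There remains the case in which $r \ge 3$ and, after a twist, all $e_i=0$. In the stable locus of $\M(r,r)$, the open set $h^0(\F(-1)) \le 1$ is the union of $X(\tau)$ and of the unique stratum $X(\tau')$ with levels $(-1,0,\dots,0,1)$. The latter is a hypersurface in this smooth open set. By the first case, $X_C(\tau')$ has dimension $g-1$ at some point, which is a line bundle if $C$ is reduced. The components of $\sigma^{-1}(C)$ through this point have dimension at least $g$. They must therefore have dimension $g$, and their general points lie in $X(\tau)$.
\end{proof}

\begin{prop}
\label{3.2.2}
For a general curve $C$, the scheme $X_C(\tau)$ is smooth and irreducible.
\end{prop}

\begin{proof}
Smoothness follows from \ref{2.2.1} and generic smoothness. Let $B'$ be the normalisation of $B$ in the algebraic closure of $\C(B)$ inside $\C(W)$. The general fibre $W_f$ is irreducible if $B'=B$.

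The closure $\overline{W}$ is the product of a vector space and of generic determinantal varieties, so it is normal \cite{hochster-eagon}. Hence $D$ factors through a morphism $\overline{W} \to B'$. For every choice of the $\lambda_j$ we have $\Sigma \subset \overline{W}$. By \ref{3.1.1}, the map $\Sigma \to B'$ is finite, and thus surjective. Over $B_\Sigma$, the variety $B'$ is a normal intermediate cover of a finite \'etale cover, so it is \'etale.

As the $\lambda_j$ vary, the sets $B_\Sigma$ cover all reduced curves in $B$. The non-reduced curves have codimension at least $2$, so their complement is simply connected. It follows that $B'=B$.
\end{proof}

\section{Sheaves on a smooth curve}

In this section $C$ is a smooth curve of degree $r \ge 2$ with equation $f$. (For $r=1$ the fibres are reduced points.) For $\theta \in W_f$ the sheaf $\F_\theta$ is a line bundle on $C$. Therefore the value of $\theta$ at each point of $\P^1$ is a \emph{regular} matrix: its eigenspaces have dimension $1$, and its centraliser has its first $r$ powers, starting from the identity, as a basis.

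Let $L_\infty$ be the line $y=0$. We call the coordinates \emph{adapted} if $o \notin C$ and every line through $o$ other than $L_\infty$ meets $C$ in at least $r-1$ points. Only finitely many lines meet $C$ in fewer than $r-1$ points. So any given line is $L_\infty$ in some adapted coordinates.

We use adapted coordinates throughout, and we regard $x,z$ as functions on the chart $y=1$. The monodromy group of $x \colon C \to \P^1$ is transitive and is generated by the transpositions at the finite branch points. Hence it is the full symmetric group.

For a matrix $A$ of binary forms, we write $A(\lambda)$ for its value at $(\lambda,1)$ and $A^\infty$ for its value at $(1,0)$. Let $\fp$ be the algebra of constant matrices whose $(i,j)$-entry vanishes for $e_i>e_j$. Let $\fn \subset \fp$ be given by vanishing for $e_i \ge e_j$. Then $\fn$ consists of nilpotent matrices and is the orthogonal of $\fp$ for the trace form.

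Given a total order $\prec$ on $\{1,\dots,r\}$, we call a constant matrix \emph{triangular} if its $(i,j)$-entry vanishes whenever $j \prec i$. Let $\W^\prec$ be the space of those $\theta \in \W$ for which $\theta^\infty$ is triangular. Evaluation at $(1,0)$ maps $G$ onto the parabolic group with Lie algebra $\fp$. By the Bruhat decomposition, $G$ can thus move any complete $\theta^\infty$-invariant flag to a coordinate flag. In particular, every $\theta$ is conjugate to an element of some $\W^\prec$.

\subsection{A rigidity property}

Consider the form $\eta_\lambda=dz/(x-\lambda)$ on $C$. Its residue divisor $\sum_p \Res_p(\eta_\lambda)\,p$ has complex coefficients and degree zero. It defines a class $R_\lambda \in \Pic^0(C) \otimes_{\mathbb Z} \C$. We call $\lambda \in \C$ \emph{good} if it is not a branch point and if $(\alpha \otimes 1)(R_\lambda) \neq 0$ for every non-zero homomorphism $\alpha$ from $\Pic^0(C)$ to an abelian variety.

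\begin{prop}
\label{4.1.1}
All but countably many $\lambda$ are good.
\end{prop}

\begin{proof}
Whether $\alpha \otimes 1$ kills $R_\lambda$ depends only on the identity component of the kernel of $\alpha$. There are only countably many abelian subvarieties of $\Pic^0(C)$. So we may fix a non-zero $\alpha \colon \Pic^0(C) \to A$. We may also confine $\lambda$ to a disc without branch points, over which $C$ has the sheets $p_i(x)=(x,z_i(x))$.

Fix $p_0 \in C \cap L_\infty$ and write $\alpha(p)$ for $\alpha(p-p_0)$. Let $\Lambda \subset A$ be the countable group of elements having a non-zero multiple in the subgroup generated by $\alpha(C \cap L_\infty)$. The quotient $A/\Lambda$ is a vector space over $\Q$. If $\alpha \otimes 1$ kills $R_\lambda$, then
\[
\sum_i \alpha(p_i(\lambda)) \otimes z_i'(\lambda)=0 \quad \text{in} \quad (A/\Lambda) \otimes_\Q \C.
\]

The functions $z_i'$ are not all equal. Otherwise the differences $z_i-z_j$ would be non-zero constants, whereas two sheets come together at a finite branch point. After discarding countably many $\lambda$, we may thus assume that the numbers $z_i'(\lambda)$ are not all equal. The complex relations among vectors of a rational vector space are spanned by the rational ones. So there are integers $n_i$, not all equal, such that $\sum_i n_i\alpha(p_i(\lambda)) \in \Lambda$.

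Suppose that this happens for uncountably many $\lambda$. Then, for some such $(n_i)$, the function $\sum_i n_i\alpha(p_i(x))$ is constant. Choose $i,j$ with $n_i \neq n_j$ and continue analytically along a loop inducing the transposition $(ij)$. Subtracting, we find that $\alpha(p_i(x))-\alpha(p_j(x))$ is constant. By monodromy this holds for all pairs. The sum $\sum_i \alpha(p_i(x))$ is constant as well, since the fibres of $x$ are linearly equivalent. Hence $\alpha$ is constant on $C$, which contradicts $\alpha \neq 0$.
\end{proof}

The residue computation below is of the kind used by Krichever and Phong \cite{krichever-phong} to express symplectic forms through the poles of eigenvectors.

\begin{prop}
\label{4.1.2}
Let $\lambda$ be good. Consider an irreducible family of matrices $\theta \in W_f \cap \W^\prec$ on which $\theta(\lambda)$ is constant. Then all the sheaves $\F_\theta$ in this family are isomorphic.
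\end{prop}

\begin{proof}
We may assume that the family is parametrised by a smooth connected curve $\Gamma$, with completion $\overline{\Gamma}$. We must show that the map $\Gamma \to \Pic(C)$ is constant, so we are free to shrink $\Gamma$.

For $d \gg 0$, choose a general column vector $h$ with entries $h_i \in T_{d-e_i}$. It defines a section of $\F_\theta(d)$ for each $\theta$. After shrinking $\Gamma$, the zeros of this section are simple and lie over distinct points of $\P^1$, none of which is $\lambda$, $\infty$ or a branch point. Put
\[
K=[\,h,\ \theta h,\ \dots,\ \theta^{r-1}h\,].
\]
This matrix is invertible at a point of $\P^1$ precisely if the section has no zero over that point.

A dot will denote the derivative in a local coordinate on $\Gamma$, and a prime the derivative in $x$. We compute the residues of the rational form on $\P^1$
\[
\omega=\tr\bigl(\theta'\,\dot{K}K^{-1}\bigr)\,\frac{dx}{x-\lambda}.
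\]
There is no pole at $\lambda$, because $K(\lambda)$ is invertible and constant on $\Gamma$.

Let $p$ be a zero of the section, lying over $x_0$. Near $x_0$, and locally on $\Gamma$, write $\theta=U\diag(z_i(x))\,U^{-1}$ with $U$ holomorphic, and put $u=U^{-1}h$. Then $K$ is the product of $U\diag(u_i)$ and of a Vandermonde matrix that is constant on $\Gamma$. Thus
\[
\dot{K}K^{-1}=\dot{U}U^{-1}+U\diag(\dot{u}_i/u_i)\,U^{-1}.
\]
Exactly one $u_i$ vanishes at $x_0$, namely the one belonging to the sheet through $p$, and it is a unit times $x-x_0$. The diagonal entries of $U^{-1}\theta'U$ are the $z_i'$. So the residue of $\omega$ at $x_0$ is
\[
-\frac{z_i'(x_0)\,\dot{x}_0}{x_0-\lambda}=-\eta_\lambda(\dot{p}).
\]

To find the residue at infinity, conjugate by $\diag(x^{e_i})$ and let $x \to \infty$. The matrix $\theta'$ tends to the matrix with entries $(e_j-e_i+1)\theta^\infty_{ij}$. This limit is triangular, with diagonal entries $\mu_i=\theta^\infty_{ii}$. The $\mu_i$ are roots of $f(1,0,z)$, hence constant on $\Gamma$. The matrix $\dot{K}K^{-1}$ tends to $\dot{K}^\infty(K^\infty)^{-1}$. Let $Q$ be the matrix whose $j$-th column is
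\[
\prod_{i \succ j}(\theta^\infty-\mu_i)\,h^\infty.
\]
It is triangular, and it is the product of $K^\infty$ and a constant invertible matrix. So $\dot{K}^\infty(K^\infty)^{-1}=\dot{Q}Q^{-1}$, and the residue at infinity is $-\sum_i \mu_i\dot{Q}_{ii}/Q_{ii}$.

Let $\ZZ \subset C \times \overline{\Gamma}$ be the closure of the zero locus of the section. Let $\pi_1,\pi_2$ be the two projections from its normalisation. The residue theorem gives
\[
\pi_{2*}\pi_1^*\eta_\lambda=-\sum_i \mu_i\, d\log Q_{ii}.
\]
Components of $\ZZ$ on which $\pi_1$ is constant contribute nothing and may be omitted here. Forming the residue divisor commutes with pull-back and trace. The residue divisor of the right-hand side is a complex combination of principal divisors. So the homomorphism
\[
\pi_{2*}\pi_1^* \colon \Pic^0(C) \lra \Pic^0(\overline{\Gamma})
\]
kills $R_\lambda$. As $\lambda$ is good, it is zero. Thus the class of $\O(\ZZ)$ on $\{p\} \times \overline{\Gamma}$ does not depend on $p$. By the seesaw principle, its class on $C \times \{\gamma\}$ does not depend on $\gamma$. For $\gamma \in \Gamma$ this class is $\F_\theta(d)$.
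\end{proof}

\subsection{The dimension of the fibres}

Let $\CC^\prec \subset \CC$ be the subspace in which the $(i,j)$-entry vanishes whenever $j \prec i$. Let $\nu(\prec)$ be the codimension of $\CC_\tau \cap \CC^\prec$ in $\CC_\tau$, taken to be infinite if the intersection is empty.

\begin{prop}
\label{4.2.1}
The image of $W_f \cap \W^\prec$ in $X_C(\tau)$ has dimension at most $\delta-\nu(\prec)$.
\end{prop}

\begin{proof}
Let $\fb \subset \fp$ be the Borel subalgebra in which the $(i,j)$-entry also vanishes when $e_i=e_j$ and $j \prec i$. The group $G^\prec$ of those $\gamma \in G$ for which $\gamma^\infty$ is triangular is connected. So it preserves each irreducible component $Y$ of $W_f \cap \W^\prec$. A binary form of positive degree can vanish at infinity and take any value at $\lambda$. Hence evaluation at $\lambda$ maps $G^\prec$ onto the Borel group with Lie algebra $\fb$.

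Take $\theta \in Y$. Since $f$ is irreducible, the matrices over $\C(x)$ that commute with $\theta$ form a field. An element of this field lying in $\fb \otimes \C(x)$ has an eigenvalue in $\C(x)$, so it is a scalar. Therefore, for all but finitely many $\lambda$, the centraliser of $\theta(\lambda)$ in $\fb$ consists of scalars. Fix a good $\lambda$ with this property. The property then holds on a dense open subset of $Y$.

The matrices $\theta(\lambda)$, $\theta \in Y$, lie in $\fp+(\CC_\tau \cap \CC^\prec)$ and have characteristic polynomial $f(\lambda,1,z)$. At such a matrix $A$, the differential of the characteristic polynomial is $\psi \mapsto -\tr(\adj(z-A)\psi)$. Its restriction to $\fp$ has rank $r$. Otherwise a non-zero polynomial in $A$ would lie in $\fn$, which is impossible because $A$ is diagonalisable. So these matrices form a set of dimension at most
\[
\dim \fp+\dim \CC_\tau-\nu(\prec)-r.
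\]

By \ref{4.1.2}, each value of $\theta(\lambda)$ on $Y$ corresponds to finitely many sheaves. So the same bound holds for the set of pairs $(\theta(\lambda),[\F_\theta])$. The fibres of this set over $X_C(\tau)$ are invariant under the Borel group, so the general one has dimension at least $\dim \fb-1$. As $\dim \fp-\dim \fb=\sum_k \binom{m_k}{2}$, the proposition follows from (\ref{delta}).
\end{proof}

\begin{prop}
\label{4.2.2}
The scheme $X_C(\tau)$ is a local complete intersection of pure dimension $\delta$, and $X(\tau) \to |\O(r)|$ is flat along it. If $\tau'$ has the same numbers $m_k$ and has ranks $\rho_k' \le \rho_k$, then $X_C(\tau')$ lies in the closure of $X_C(\tau)$.
\end{prop}

\begin{proof}
The finitely many images considered in \ref{4.2.1} cover $X_C(\tau)$, so its dimension is at most $\delta$. The first assertion follows, because $X(\tau)$ and $|\O(r)|$ are smooth and their dimensions differ by $\delta$.

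Every component of the fibre of $\overline{W} \to B$ over $f$ has dimension at least $\dim W-N$. This fibre is the union of $W_f$ and of the analogous sets for the admissible types with smaller ranks. By the first assertion, the latter sets have dimension less than $\dim W-N$. So $W_f$ is dense in the fibre.
\end{proof}

\subsection{The singularities of the fibres}

For $\F=\F_\theta$ put
\[
I(\F)=\{\tr(\adj(z-\theta)\gamma) \mid \gamma \in \fg\} \subset S_{r-1}.
\]
The identity
\begin{equation}
\label{adjugate}
z\adj(z-\theta)=\adj(z-\theta)\,\theta+f
\end{equation}
shows that $I(\F)$ is the part of degree $r-1$ of the ideal of submaximal minors of $z-\theta$. This is a Fitting ideal of $M$, so $I(\F)$ does not depend on the choice of coordinates. We call a line $\ell=0$ \emph{exceptional} for $\F$ if $I(\F)+\ell S_{r-2} \neq S_{r-1}$.

\begin{prop}
\label{4.3.1}
The sheaves in $X_C(\tau)$ that have an exceptional line form a set of dimension at most $\delta-2$.
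\end{prop}

\begin{proof}
Take adapted coordinates in which the exceptional line is $L_\infty$. The polynomials $\tr(\adj(z-\theta^\infty)\gamma)$, $\gamma \in \fp$, do not exhaust the polynomials of degree less than $r$. So some non-zero polynomial $w$ in $\theta^\infty$ lies in $\fn$. Replacing $w$ by its last non-zero power, we may assume that $w^2=0$.

We claim that $s=\rank(w)$ is at least $2$. Otherwise $w$ is a non-zero multiple of $\adj(z_0-\theta^\infty)$ for some eigenvalue $z_0$. The three partial derivatives of $z-\theta$ at $(1,0,z_0)$ lie in $\fp$, so they are orthogonal to $w$. This says that $C$ is singular at $(1:0:z_0)$, which is false.

From $w^2=0$ we see that $f(1,0,z)$ is divisible by the square of a polynomial of degree $s$. So the line meets $C$ in at most $r-2$ points. Only finitely many lines do so, and we may fix the line and the coordinates.

Choose a complete $\theta^\infty$-invariant flag through the image and the kernel of $w$, and conjugate it to a coordinate flag. Now $\theta \in \W^\prec$ for some order $\prec$. Let $I'$ be the set of the first $s$ indices in this order, and $I''$ the set of the last $s$. The image of $w$ is spanned by the basis vectors indexed by $I'$, and its kernel by those not indexed by $I''$. By \ref{4.2.1}, it suffices to prove that $\nu(\prec) \ge 2$.

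Call $k$ an \emph{ascent} if some index of level $k$ precedes some index of level $k+1$. An ascent forces an entry of $c_k$ to vanish on $\CC^\prec$, which is a non-trivial condition because $\rho_k \ge 1$. So we are done if there are two ascents.

Otherwise, fix $k$ with $e_1 \le k<e_r$ such that no other integer is an ascent. Call an index \emph{low} if its level is at most $k$, and \emph{high} otherwise. All levels between $e_1$ and $e_r$ occur. Hence the level is non-increasing along $\prec$ on the low indices, and also on the high indices. Consequently, if $i \prec j$ and $e_i<e_j$, then $i$ is low and $j$ is high.

The non-zero entries of $w$ lie in an invertible block with rows $I'$ and columns $I''$. If $w_{ij} \neq 0$, then $i \prec j$ and $e_i<e_j$. So all indices in $I'$ are low and all indices in $I''$ are high. As $I'$ is an initial segment, it contains $\min(s,m_k)$ indices of level $k$. Likewise, $I''$ contains $\min(s,m_{k+1})$ indices of level $k+1$. Thus, on $\CC^\prec$, the matrix $c_k$ has a zero block of size $\min(2,m_{k+1}) \times \min(2,m_k)$.

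If $m_k=m_{k+1}=1$, this is incompatible with $\rho_k=1$. If just one of the two numbers is $1$, then $c_k$ is a vector with two vanishing entries. If both are at least $2$, write $c_k=PQ$, where $P$ has $\rho_k$ columns and both factors have rank $\rho_k$. The pairs $(P,Q)$ form a principal bundle over the variety of matrices of rank $\rho_k$. The two diagonal entries of the block are non-zero polynomials in disjoint sets of entries of $P$ and $Q$. In all cases $\nu(\prec) \ge 2$.
\end{proof}

\begin{prop}
\label{4.3.2}
The scheme $X_C(\tau)$ is normal.
\end{prop}

\begin{proof}
By \ref{4.2.2} and Serre's criterion, it suffices to show that each irreducible component $Y$ of the singular locus of $W_f$ has codimension at least $2$ in $W_f$. We take $L_\infty$ transverse to $C$. At a general point $\theta \in Y$, consider the differential
\[
dD \colon T_\theta W \lra T_fB \simeq S_r/\C f, \qquad \psi \longmapsto -\tr(\adj(z-\theta)\psi).
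\]
Let $U$ be its cokernel and let $U'=S_{r-1}/I(\F_\theta)$. Denote their dimensions by $u>0$ and $u'$. We first prove that
\begin{equation}
\label{estimate}
\dim Y \le \dim W_f+u-u'.
\end{equation}

Put $\E=\bigoplus_i \O_{\P^1}(-e_i)$. The coefficients of $\adj(z-\theta)$, viewed as a polynomial in $z$, identify the centraliser of $\theta$ with a subbundle $\A \simeq \bigoplus_{i=0}^{r-1}\O_{\P^1}(-i)$ of $\End(\E)$. Since $\theta$ is everywhere regular, the commutator with $\theta$ gives an exact sequence
\[
0 \lra \A(-2) \lra \End(\E)(-2) \lra \A^\perp(-1) \lra 0.
\]
Put $V=\H^0(\A^\perp(-1))$, and let $V_0 \subset V$ be the image of $\H^0(\End(\E)(-2))$. By Serre duality, $V/V_0$ is dual to the cokernel of
\[
\fg=\H^0(\End(\E)) \lra \H^0(\A^\vee)=S_{r-1}.
\]
Hence $\dim V/V_0=u'$. If $e_1=e_r$, then $V=0$ and (\ref{estimate}) is clear. Assume that $e_1<e_r$.

The centraliser of $\theta$ in $\fp \otimes \C(x)$ is a field between $\C(x)$ and $\C(C)$. It does not contain $\theta$, because $c \neq 0$. The monodromy group being the symmetric group, this field is $\C(x)$. So we can choose a good $\lambda$ such that, for general $\theta \in Y$, the centraliser of $\theta(\lambda)$ in $\fp$ consists of scalars. Put $q=y(x-\lambda y)$.

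The matrices in $qV$ have zero constant blocks and are killed by $dD$. So $qV$ is a subspace of the Zariski tangent space $T_\theta W_f$, which has dimension $\dim W_f+u$. Inequality (\ref{estimate}) will follow from the inclusion $T_\theta Y \cap qV \subset qV_0$.

Let $q\psi$ lie in this intersection. By generic smoothness, it is tangent to the fibre through $\theta$ of the map on $Y$ given by $\theta \mapsto (\theta(\lambda),\theta^\infty)$, and this fibre is smooth at $\theta$. A single element of $G$ conjugates the fibre into some $\W^\prec$. By \ref{4.1.2}, its component through $\theta$ lies in the orbit of $\theta$. So $q\psi=[\gamma,\theta]$ for some $\gamma \in \fg$.

Now $\gamma(\lambda)$ commutes with $\theta(\lambda)$. Subtracting a scalar, we may assume that $\gamma(\lambda)=0$. The diagonal blocks of $\gamma$ are constant, so they vanish and $\gamma^\infty$ is nilpotent. It commutes with $\theta^\infty$, which has distinct eigenvalues. Hence $\gamma^\infty=0$. Thus $q$ divides $\gamma$, and $\psi \in V_0$. This proves (\ref{estimate}).

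If $u' \ge u+2$, we are done. Assume that $u' \le u+1$. For $\gamma \in \fg$, the matrices $x\gamma$, $y\gamma$ and $\theta\gamma$ are tangent to $W$. Indeed, the first two have zero constant blocks, and the constant blocks of the third are right multiples of the $c_k$. In view of (\ref{adjugate}), the image of $dD$ contains the image of $S_1I(\F_\theta)$ in $S_r/\C f$. So each $\ell \in S_1$ defines a multiplication map $U' \to U$.

These maps cannot be surjective for all $\ell \neq 0$. If they were, we would have a surjection $u'\O \to u\O(1)$ on the plane $\P(S_1)$. Its kernel would be a vector bundle of rank at most $1$ with second Chern class $u(u+1)/2 \neq 0$.

Choose $\ell \neq 0$ with $\ell U' \neq U$. Then $I(\F_\theta)+\ell S_{r-2} \neq S_{r-1}$, as one sees on multiplying by $S_1$. So the general sheaf in the image of $Y$ has an exceptional line. By \ref{4.3.1}, $Y$ has codimension at least $2$.
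\end{proof}

This completes the proof of the theorem. Part (i) follows from \ref{3.2.1}, \ref{4.2.2} and \ref{4.3.2}. Part (ii) follows from \ref{4.2.2} and (\ref{betti}). Parts (iii) and (iv) are \ref{3.2.2} and \ref{3.2.1}.

\subsection{Geometric description of two special fibres}

\begin{prop}
\label{4.4.1}
Let $\tau=(1,3;4,6)$. There is a smooth sextic $C$ for which the surface $X_C(\tau)$ is singular.
\end{prop}

\begin{proof}
Here $(m_1,\dots,m_5)=(1,1,2,1,1)$, so $\kappa=8$ and $\delta=2$. Take general forms $P \in S_3$ and $Q \in S_5$. By Bertini's theorem, the sextic $C$ with equation $P^2+yQ=0$ is smooth. The line $y=0$ is tritangent to it. Consider the cokernel of
\[
\left[ \begin{array}{cc} P & Q \\ -y & P \end{array} \right] \colon \O(-4) \oplus \O(-6) \lra \O(-1) \oplus \O(-3).
\]
At this sheaf, the image of $dD$ lies in the Fitting ideal $(y,P,Q)$, which contains the equation of $C$. The complete intersection $S/(y,P,Q)$ has its socle in degree $6$. So $dD$ is not surjective. As $X_C(\tau)$ has dimension $\delta$, it is singular at this point.
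\end{proof}

\begin{prop}
\label{4.4.2}
Let $k \ge 6$, $r \ge 2k$ and $\tau=(2,k;k+2,r)$. Then $\delta=5$, and there is an irreducible curve $C$ of degree $r$, whose only singularities are $k$ nodes, such that $\dim X_C(\tau) \ge k$.
\end{prop}

\begin{proof}
We have $m_k=m_{k+1}=2$, and $m_j=1$ for the other $j$ in $[2,r-1]$. So (\ref{delta}) gives $\delta=2+(r+2)-r+1=5$.

Let $H_0(x,z)$ be a square-free form of degree $k$, and let $f$ be a general form of degree $r$ in $(y,H_0)^2$. This ideal is generated in degrees at most $r$. So the curve $C$ defined by $f$ has nodes at the $k$ points $y=H_0=0$ and is smooth elsewhere. It is irreducible, since a reducible nodal curve has at least $r-1$ nodes.

For a form $h(x,z)$ of degree $k-1$, put $H=H_0+yh$. Substituting $H_0=H-yh$, we can write $f=HP+y^2Q$, with $P$ and $Q$ depending polynomially on $h$. The cokernel of
\[
\left[ \begin{array}{cc} H & Q \\ -y^2 & P \end{array} \right] \colon \O(-k-2) \oplus \O(-r) \lra \O(-2) \oplus \O(-k)
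\]
lies in $X_C(\tau)$. As $r>k+2$, the ideal $(y^2,H)$ generated by the first column depends only on the cokernel. This ideal determines $h$. We have obtained a $k$-dimensional family of pairwise non-isomorphic sheaves.
\end{proof}

\end{document}
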